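\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,bm,enumitem}
\usepackage{hyperref}

\def\epsilon{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\btau{\bm{\tau}}
\def\bsigma{\bm{\sigma}}
\def\rank{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Minimal models of finite rank systems]{Minimal models of finite rank systems and mixing in topological rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Jewett--Krieger theorem for finite rank: every aperiodic ergodic system of rank $r$ is isomorphic to a strictly ergodic subshift of topological rank at most $r+2$.
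The bound is optimal for every $r$.
We also realize finitely many systems at once, and we do so inside any strong orbit equivalence class of finite topological rank allowed by the rational eigenvalues.
In particular, a minimal Cantor system of finite topological rank can have a mixing invariant measure, which answers a question of Donoso, Durand, Maass and Petite.
We show that this already happens in topological rank two.
\end{abstract}

\maketitle

\section{Introduction}

A measure preserving transformation has \emph{finite rank} when a bounded number of Rokhlin towers approximate it arbitrarily well \cite{ORW82, Fer97}.
The towers do not have to fill the space.
What they leave out, the \emph{spacers}, accounts for much of the variety of this class.
With a single tower, suitable spacers already give the mixing transformations of Ornstein \cite{Orn72} and Adams \cite{Ada98}.

The corresponding notion for minimal Cantor systems is the \emph{topological rank} \cite{DM08}.
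Here the towers are clopen and cover the whole space, so there are no spacers.
Apart from odometers, the systems of finite topological rank are the primitive and recognizable $\cS$-adic subshifts of finite alphabet rank, and they include all infinite minimal subshifts of nonsuperlinear complexity \cite{DDMP21}.
Such a system has finitely many ergodic measures, and each of them has finite rank.

This article concerns the converse: which measurable systems occur in finite topological rank?
The Jewett--Krieger theorem \cite{Jew70, Kri72} gives a strictly ergodic model of every ergodic system.
Ormes \cite{Orm97} found models in prescribed strong orbit equivalence classes, and Kornfeld and Ormes \cite{KO06} treated families of systems.
None of these results bounds the number of towers.
The models that follow a cutting and stacking construction, such as those of \cite{AFP17, Dan16}, in general have a fixed point or are not compact.
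Gao and Li \cite{GL23} showed that subshifts of finite symbolic rank have finite topological rank when they are minimal, which requires the spacers to be bounded.

The test case is mixing.
Donoso, Durand, Maass and Petite \cite{DDMP21} asked whether a minimal Cantor system of finite topological rank can be mixing for an invariant measure.
The known partial results are negative.
Mixing is impossible for substitutions \cite{DK78}, for interval exchanges \cite{Kat80}, for diagrams of exact finite rank and for consecutively ordered diagrams of finite rank \cite{BKMS13}.
Creutz \cite{Cre26} excluded it for all subshifts of nonsuperlinear complexity, and built mixing rank one subshifts just above this threshold by means of unbounded spacers.

Our starting point is the work of Arbul\'u and Durand \cite{AD22}.
They turn a rank one subshift with bounded spacers into an $\cS$-adic subshift by making each spacer length a letter.
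The resulting morphisms have the form $a \mapsto L_n a R_n$, so the difference between the heights of two letters is the same at all levels.
Unbounded spacers would need infinitely many letters.
We keep only two spacer letters, whose heights differ by one, and let them evolve by the same rule.
Every long gap between towers can be spelled with these two letters, and a slight shortening of the towers makes all gaps long.
Filling gaps with blocks of coprime lengths is the device behind Alpern's multitower theorem \cite{Alp79}.
We combine it with the successive correction of partitions that is usual in proofs of the Jewett--Krieger theorem.

In this way we show that every aperiodic ergodic system of rank $r$ has a strictly ergodic model of topological rank at most $r+2$.
More generally, any systems of ranks $r_1, \ldots, r_m$ form the complete list of ergodic measures of a minimal subshift $(X,S)$ whose topological rank satisfies
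\[
r_1 + \cdots + r_m \le \rank(X,S) \le r_1 + \cdots + r_m + 2
\]
(Theorem~\ref{t:model}).
The left inequality holds for every model.
Thus finite topological rank puts no restriction on the ergodic measures beyond the two recalled above.

We next prescribe the strong orbit equivalence class of the model.
If the class contains a system of topological rank $d$, then $d + r_1 + \cdots + r_m$ towers suffice, and the only obstruction comes from rational eigenvalues (Theorem~\ref{t:soe}).
This is a finite rank form of Ormes' theorem.
For instance, every Sturmian subshift is strongly orbit equivalent to a mixing subshift of topological rank three.

The two additional towers cannot be avoided.
We prove that the $r$th power of the staircase transformation has rank $r$ and has no minimal Cantor model of topological rank less than $r+2$ (Theorem~\ref{t:sharp}).

Since systems of topological rank one are odometers, this leaves only rank two undecided in the question on mixing.
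We settle it by a separate construction, which gives a strictly ergodic mixing subshift of topological rank two (Theorem~\ref{t:mixing}).

\subsection{Organization}

Section~\ref{s:prelim} collects the facts we need on the two notions of rank.
The models are built in Section~\ref{s:models}, and their orbit structure is prescribed in Section~\ref{s:soe}.
Section~\ref{s:sharp} proves the lower bound.
Section~\ref{s:mixing}, which depends only on Section~\ref{s:prelim}, contains the example of topological rank two.

Inequalities between vectors, strict or not, are meant in every coordinate, and so are integer parts.
Heights are row vectors and measures are column vectors.
Invariant measures are probability measures, and invariant null sets are discarded without comment.

\section{Preliminaries}\label{s:prelim}

\subsection{Basics in measurable dynamics and rank}

By an \emph{ergodic system} $(Y,\nu,T)$ we mean an invertible ergodic measure preserving transformation of a nonatomic standard probability space.
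An \emph{observable} is a measurable map from $Y$ to a finite set.
A \emph{tower} with \emph{base} $B$ and \emph{height} $\ell$ is a family of disjoint sets $B, TB, \ldots, T^{\ell-1}B$, called \emph{floors}.
Its \emph{columns} are the sets $\{y, Ty, \ldots, T^{\ell-1}y\}$, $y \in B$.

The system has \emph{rank at most $r$} if, for every observable $\xi$ and $\delta > 0$, there are at most $r$ disjoint towers and an observable $\xi'$, constant on each floor and on the complement of the towers, such that $\nu(\xi \neq \xi') < \delta$ \cite{ORW82, Fer97}.
The \emph{rank} is the least such $r$.
No nesting of the towers is assumed.
The next two lemmas are standard, and we prove them in the form that we use.

\begin{lemma}\label{l:ergodic}
Let $(Y,\nu,T)$ be an ergodic system, $A \subseteq Y$ be measurable and $\delta > 0$.
There is $N$ such that, in any finite family of disjoint towers of heights at least $N$, the columns $\{y, \ldots, T^{\ell-1}y\}$ with
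\[
\max_{J \le \ell} \Big| \sum_{j<J} 1_A(T^j y) - J\nu(A) \Big| > \delta \ell
\]
cover a set of measure less than $\delta$.
\end{lemma}

\begin{proof}
Choose $L$ such that $f = \frac1L \sum_{i<L} 1_A \circ T^i - \nu(A)$ satisfies $\|f\|_1 < \delta^2/2$.
The maximum is at most $L + \sum_{j<\ell} |f(T^j y)|$.
If $\ell \ge 2L/\delta$, the average of $|f|$ on each column in question exceeds $\delta/2$.
Their union therefore has measure at most $2\|f\|_1/\delta$.
\end{proof}

\begin{lemma}\label{l:towers}
Let $(Y,\nu,T)$ be an ergodic system of rank at most $r$, $\xi$ be an observable, $0 < \delta < 1$ and $N \ge 1$.
There are at most $r$ disjoint towers, with bases $B_c$ and heights $\ell_c \ge N$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\sum_c \ell_c \nu(B_c) > 1 - \delta$;
\item if $y, y' \in B_c$, then $\xi(T^j y) \neq \xi(T^j y')$ for at most $\delta \ell_c$ indices $j \in [0,\ell_c)$;
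\item if $y \in B_c$, $J \le \ell_c$ and $e$ is a value of $\xi$, then
\[
\big| \#\{0 \le j < J : \xi(T^j y) = e\} - J \nu(\xi = e) \big| \le \delta \ell_c.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ergodic}, we may increase $N$ so that, in towers of heights at least $N$, the columns violating (c) cover measure less than $\delta/2$.
Let $\gamma > 0$, and let $\zeta$ be an observable that refines $\xi$ and whose fibres have measure less than $\gamma$.
The definition of rank gives towers and an observable $\zeta'$ with $\nu(\zeta \neq \zeta') < \gamma$.
Each floor has measure less than $2\gamma$, and so has the complement of the towers.
Hence the towers of height at least $N$ cover measure at least $1 - 2\gamma(1+rN)$.

From these towers remove the columns violating (c), and those on which $\zeta \neq \zeta'$ at a proportion of points greater than $\delta/2$.
The latter cover measure at most $2\gamma/\delta$.
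What remains satisfies (b) and (c), and also (a) if $\gamma$ is small.
\end{proof}

\subsection{Directive sequences and topological rank}

\subsubsection{Words and floors}

A \emph{weighted alphabet} is a finite set $\cA$ with a vector $h = (h(a))_{a \in \cA}$ of positive integers, called \emph{heights}.
For $w \in \cA^\ast$, let $[w]$ be the column vector counting the occurrences of each letter in $w$, and put $h(w) = h[w]$.
The set of \emph{floors} is
\[
\Sigma(\cA) = \{(a,j) : a \in \cA,\ 0 \le j < h(a)\}.
\]
We write $(a,j) \to (a,j+1)$ when $j+1 < h(a)$, and $(a,h(a)-1) \to (b,0)$ for all $a,b \in \cA$.
The \emph{floor sequence} of $w$ is obtained by replacing each letter $a$ by $(a,0), \ldots, (a,h(a)-1)$.
Its terms are numbered from $0$ to $h(w)-1$.

\subsubsection{Bratteli--Vershik systems}

A directive sequence $\btau = (\tau_n : \cA_{n+1}^\ast \to \cA_n^\ast)_{n \ge 0}$ of morphisms is \emph{admissible} if $\cA_0 = \{0\}$ and, for each $n$, the words $\tau_n(a)$ have length at least two, contain every letter of $\cA_n$, and have a common first letter and a common last letter.
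Let $M_n$ be the matrix with columns $[\tau_n(a)]$ and let $P_{k,n} = M_k \cdots M_{n-1}$.
For fixed $k$, the least entry of $P_{k,n}$ tends to infinity with $n$.
We weight $\cA_n$ by $h_n = P_{0,n}$, with $h_0 = (1)$, and write $\Sigma_n = \Sigma(\cA_n)$.

Let $\pi_n : \Sigma_{n+1} \to \Sigma_n$ send $(a,j)$ to the $j$th term of the floor sequence of $\tau_n(a)$.
This map preserves the relation $\to$, and so do the compositions $\pi_{k,n} : \Sigma_n \to \Sigma_k$.
Let $V_{\btau}$ be the inverse limit of the sets $\Sigma_n$.
For $x = (x_n)_{n \ge 0}$ in $V_{\btau}$ there is a unique point $Sx$ with $x_n \to (Sx)_n$ for all $n$.
The pair $(V_{\btau},S)$ is the \emph{Bratteli--Vershik system} of $\btau$.
Its \emph{towers of level $n$} have floors $\{x : x_n = (a,j)\}$.

By \cite{HPS92}, $(V_{\btau},S)$ is a minimal Cantor system, and every minimal Cantor system $(X,S)$ is conjugate to one of this form.
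The \emph{topological rank} $\rank(X,S)$ is the least $d$ for which $\btau$ can be chosen with $|\cA_n| \le d$ for all $n$.
We use two further facts; see also \cite{DP22}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:DM} A minimal Cantor system of finite topological rank is conjugate to an odometer or to a subshift. In topological rank one it is conjugate to an odometer \cite{DM08}.
\item\label{f:eig} The number $\exp(2\pi i/q)$ is a continuous eigenvalue of $(V_{\btau},S)$ if and only if $q$ divides all entries of $h_n$ for some $n$.
\end{enumerate}
For \ref{f:eig}, an eigenfunction takes finitely many values, so it is constant on the union of the bases of level $n$ when $n$ is large.
Conversely, the floor number modulo $q$ gives an eigenfunction.

\subsection{Invariant measures}

An invariant measure $\mu$ of $(V_{\btau},S)$ has \emph{measure vectors} $\mu_n$, given by $\mu_n(a) = \mu\{x : x_n = (a,0)\}$.
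They are positive and satisfy $h_n \mu_n = 1$.
This identifies the invariant measures with the sequences of nonnegative vectors such that $\mu_0 = (1)$ and $\mu_n = M_n \mu_{n+1}$ \cite{HPS92, BKMS13}.
The following lemma and its corollary are known; compare \cite{BKMS13, DGH14}.

\begin{lemma}\label{l:typical}
Let $\mu^1, \ldots, \mu^m$ be distinct ergodic measures of $(V_{\btau},S)$.
There are pairwise disjoint sets $\cD_n^1, \ldots, \cD_n^m \subseteq \cA_n$ such that, for every $i$ and $k$, as $n \to \infty$,
\[
\sum_{a \in \cD_n^i} h_n(a) \mu_n^i(a) \to 1
\quad \text{and} \quad
\max_{a \in \cD_n^i} \Big\| \frac{P_{k,n}(\cdot,a)}{h_n(a)} - \mu_k^i \Big\| \to 0.
\]
\end{lemma}

\begin{proof}
Each column of the tower $a$ of level $n$ visits the base of the tower $b$ of level $k$ exactly $P_{k,n}(b,a)$ times.
Lemma~\ref{l:ergodic} and a diagonal argument give sets with both limits.
They are disjoint for large $n$, because $\mu_k^1, \ldots, \mu_k^m$ are distinct for some $k$.
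For the other values of $n$ take them empty.
\end{proof}

\begin{corollary}\label{c:lower}
The sum of the ranks of the ergodic measures of a minimal Cantor system is at most its topological rank.
\end{corollary}

\begin{proof}
Suppose that $|\cA_n| \le d$ for all $n$, and pass to a subsequence on which each $|\cD_n^i|$ is constant.
The floors generate the $\sigma$-algebra and the towers in $\cD_n^i$ carry almost all of $\mu^i$.
So $\mu^i$ has rank at most $|\cD_n^i|$, and these numbers add up to at most $d$.
\end{proof}

\subsection{Dimension groups and strong orbit equivalence}

Two minimal Cantor systems are \emph{strongly orbit equivalent} if some homeomorphism maps orbits onto orbits and each of its two orbit cocycles has at most one discontinuity.
This holds if and only if their dimension groups are isomorphic as ordered groups with order unit \cite[Theorem 2.1]{GPS95}.
The dimension group of $(V_{\btau},S)$ is the direct limit of the ordered groups $\ZZ^{\cA_n}$ under the matrices $M_n$, acting on row vectors, with the class of $h_0$ as order unit \cite{HPS92}.
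By \ref{f:eig}, $\exp(2\pi i/q)$ is a continuous eigenvalue exactly when $q$ divides the order unit.
So the \emph{rational} continuous eigenvalues, meaning those that are roots of unity, are invariants of strong orbit equivalence.

\begin{lemma}\label{l:intertwine}
Let $\bsigma$ and $\btau$ be admissible, and write $Q_{k,l}$ for the products of the matrices of $\bsigma$.
Suppose that there are integers $0 = k_0 < k_1 < \cdots$ and nonnegative integer matrices $E_n$, $F_n$ with
\[
E_0 = (1), \quad E_n F_n = Q_{k_n,k_{n+1}}, \quad F_n E_{n+1} = M_n, \quad n \ge 0.
\]
Then $V_{\bsigma}$ and $V_{\btau}$ are strongly orbit equivalent.
Moreover, $\widetilde\mu_n = F_n \mu_{k_{n+1}}$ defines an affine bijection $\mu \mapsto \widetilde\mu$ between their sets of invariant measures.
\end{lemma}

\begin{proof}
Both dimension groups are the direct limit of the sequence $E_0, F_0, E_1, F_1, \ldots$, with the same order unit.
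The relations give $\widetilde\mu_0 = (1)$ and $M_n \widetilde\mu_{n+1} = \widetilde\mu_n$.
The inverse map is given by $\mu_{k_n} = E_n \widetilde\mu_n$.
\end{proof}

\section{\texorpdfstring{$\cS$}{S}-adic representation of finite rank systems}\label{s:models}

In this section we build a directive sequence together with measurable partitions into towers that follow it more and more closely.
The inductive step is Lemma~\ref{l:copy}, and the outcome is Theorem~\ref{t:model}.

\subsection{Codings}

A \emph{coding} of an ergodic system $(Y,\nu,T)$ by a weighted alphabet $(\cA,h)$ is an observable $\phi : Y \to \Sigma(\cA)$ such that $\phi(y) \to \phi(Ty)$ for all $y$.
In other words, it is a partition of $Y$ into towers of heights $h(a)$, some of which may be empty.
Its \emph{base} is the union of the sets $\phi^{-1}(a,0)$.
Its \emph{measure vector} is given by $v(a) = \nu(\phi^{-1}(a,0))$ and satisfies $hv = 1$.

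A sequence of observables is \emph{generating} if the partitions it defines increase to the $\sigma$-algebra of $Y$.

\begin{lemma}\label{l:limit}
Let $\btau$ be admissible, $(\xi_n)_{n \ge 0}$ be generating, and $\phi_n : Y \to \Sigma_n$ be codings with measure vectors $v_n$.
Suppose that
\[
\sum_{n \ge 0} \nu(\pi_n \circ \phi_{n+1} \neq \phi_n) < \infty
\]
and that $\xi_n$ agrees with a function of $\phi_{n+1}$ outside a set whose measure tends to zero.
Then there are an invariant measure $\mu$ and an isomorphism $\psi = (\psi_n)_{n \ge 0}$ from $(Y,\nu,T)$ to $(V_{\btau},\mu,S)$ such that
\[
\nu(\psi_n \neq \phi_n) \to 0
\quad \text{and} \quad
\mu_k = \lim_{n \to \infty} P_{k,n} v_n, \quad k \ge 0.
\]
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, for almost every $y$ and every $k$ the sequence $\pi_{k,n}(\phi_n(y))$ is eventually constant.
Call its final value $\psi_k(y)$.
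Then $\psi(y) \in V_{\btau}$ and $\psi_k(y) \to \psi_k(Ty)$ for all $k$, so $\psi \circ T = S \circ \psi$.
The measure of $\{\psi_n \neq \phi_n\}$ is bounded by a tail of the series.
Hence every $\xi_k$ is a limit in measure of functions of $\psi$, and $\psi$ is an isomorphism for $\mu = \psi_\ast \nu$.
Finally, $P_{k,n} v_n$ is the measure vector of the coding $\pi_{k,n} \circ \phi_n$, which converges to $\psi_k$.
\end{proof}

\subsection{Turning spacers into letters}

The next lemma replaces a coding by one with $r$ long towers, and fills the gaps between them with letters of a given alphabet $\cB$.
For Theorem~\ref{t:model} we only need the case where $g = g' = 1$ and $F$ is the identity matrix.
The general case is used in Section~\ref{s:soe}.

\begin{lemma}\label{l:copy}
Let $(\cA,h)$ and $(\cB,H)$ be weighted alphabets such that $g = \gcd h$ divides $g' = \gcd H$.
Fix $a_\ast \in \cA$ and $0 < \epsilon < 1$.
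Let $(Y,\nu,T)$ be an ergodic system of rank at most $r$, $\xi$ be an observable, and $\phi$ be a coding by $\cA$ with measure vector $v$.
Suppose that we are given:
\begin{enumerate}[label=(\roman*)]
\item an observable $\theta : Y \to \ZZ/g'\ZZ$ such that $\theta \circ T = \theta + 1$, and $\theta \equiv 0 \pmod g$ on the base of $\phi$;
\item a nonnegative integer matrix $F$ with rows indexed by $\cA$ and a positive vector $x$, such that $g'$ divides all entries of $hF$,
\[
hFx = 1 \quad \text{and} \quad Fx > (1-\epsilon)v.
\]
\end{enumerate}
Then for every $\eta > 0$ there are an alphabet $\cC$ with at most $r$ letters, words $\tau(c) \in \cA^\ast$ and nonnegative integer vectors $z_c$ for $c \in \cC$, and a coding $\phi'$ by $\cB \sqcup \cC$, with the following properties.
Here $c \in \cC$ has height $h(\tau(c))$, and $v'$ is the measure vector of $\phi'$.
\begin{enumerate}[label=(\arabic*)]
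\item The word $\tau(c)$ has length at least two, contains every letter, and starts and ends with $a_\ast$. Moreover,
\[
[\tau(c)] = F z_c \ge (1-\epsilon)\, h(\tau(c))\, v.
\]
\item We have $\theta = 0$ on the base of $\phi'$.
\item The towers of $\phi'$ indexed by $\cB$ cover measure at most $\eta$, and $\sum_{c \in \cC} v'(c) z_c \le x$.
\item For $y$ outside a set of measure at most $\epsilon + \eta$, we have $\phi'(y) = (c,j)$ with $c \in \cC$, and $\phi(y)$ is the $j$th term of the floor sequence of $\tau(c)$.
\item The observable $\xi$ agrees with a function of $\phi'$ outside a set of measure at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The heights $h(a)$ generate the finite group $g\ZZ/g'\ZZ$.
So for each $\rho$ in this group we can fix a word $p_\rho \in \cA^\ast$ that starts with $a_\ast$ and satisfies $h(p_\rho) \equiv \rho \pmod{g'}$.
Let $K$ be an integer larger than all $h(p_\rho)$ and all $h(a)$, and such that every multiple of $g'$ that is at least $K$ is the height of a word over $\cB$.

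Apply Lemma~\ref{l:towers} to the observable $(\xi,\phi,\theta)$ with parameters $\delta$ and $N$.
We obtain towers indexed by a set $\cC$, with bases $B_c$ and heights $\ell_c$.
Below, $o(1)$ denotes a quantity that is as small as we wish, uniformly in $c$, if we take $\delta$ small and then $N$ large.
By (b) and the relation $\theta \circ T = \theta + 1$, the map $\theta$ is constant on each $B_c$.

\medskip

We first define the words.
Fix $c \in \cC$ and $y_c \in B_c$, and write $\ell = \ell_c$.
Put
\[
z_c = \lfloor (1-\delta)\ell x \rfloor
\quad \text{and} \quad
\ell'_c = hFz_c.
\]
Then $g'$ divides $\ell'_c$ and, for large $N$,
\begin{equation}\label{eq:target}
(1-2\delta)\ell \le \ell'_c \le (1-\delta)\ell,
\qquad
Fz_c = \ell\,(Fx + o(1)).
\end{equation}
Among the times $j$ at which $T^j y_c$ is in the base of $\phi$, let $s$ be the first one with $j \ge K$, and let $s'$ be the last one with $j \le (1-\epsilon)\ell$.
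Thus $s \le 2K$ and $s' \ge (1-\epsilon)\ell - K$.
The sequence $(\phi(T^j y_c))_{s \le j < s'}$ is the floor sequence of a word $w$, and (c) gives
\[
[w] = \ell\,((1-\epsilon)v + o(1)).
\]
By (i), $\rho = \theta(T^s y_c)$ lies in $g\ZZ/g'\ZZ$.
By (ii) and \eqref{eq:target}, the integer vector
\[
Fz_c - [p_\rho w] = \ell\,(Fx - (1-\epsilon)v + o(1))
\]
is positive.
It is therefore equal to $[w']$ for some word $w'$ ending with $a_\ast$.
Set
\[
\tau(c) = p_\rho\, w\, w'.
\]
This word has height $\ell'_c$.
Property (1) holds, since $Fz_c \ge (1-\epsilon)\ell v$ by (ii) and \eqref{eq:target}.

\medskip

We now define the coding.
Let $t_c = s - h(p_\rho)$.
Then $0 \le t_c \le 2K$, and $\theta = 0$ on $T^{t_c}B_c$.
If $\delta N \ge 3K$, then $t_c + \ell'_c + K \le \ell_c$.
Put
\[
\phi'(T^{t_c+j}y) = (c,j), \quad y \in B_c, \quad 0 \le j < \ell'_c.
\]
By ergodicity, the points of an orbit where $\phi'$ is still undefined form finite gaps.
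Each gap has length at least $K$.
Its length is a multiple of $g'$, because the blocks on either side start where $\theta = 0$ and have lengths divisible by $g'$.
For each possible length, fix a word over $\cB$ of that height, and let $\phi'$ follow its floor sequence on all gaps of that length.
This defines a coding that satisfies (2).

The gaps cover measure at most $1 - (1-2\delta)(1-\delta) \le 3\delta$, and
\[
\sum_c v'(c) z_c \le \sum_c \nu(B_c)\ell_c\, x \le x.
\]
This gives (3).
For $s \le j < s'$, the term of index $j - t_c$ in the floor sequence of $\tau(c)$ is $\phi(T^j y_c)$.
For $y \in B_c$, it equals $\phi(T^j y)$ with at most $\delta \ell_c$ exceptions, by (b).
Hence the exceptional set in (4) has measure at most $\epsilon + 2\delta + 3K/N$.
Finally, by (b) again, the function $(c,j) \mapsto \xi(T^{t_c+j}y_c)$, extended arbitrarily to the floors of $\cB$, recovers $\xi$ from $\phi'$ outside a set of measure at most $4\delta$.
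This gives (5).
\end{proof}

\subsection{Finite rank systems have models of finite topological rank}

\begin{theorem}\label{t:model}
Let $(Y_i,\nu_i,T_i)$, $1 \le i \le m$, be ergodic systems of finite ranks $r_i$, and let $r = r_1 + \cdots + r_m$.
There is a minimal subshift $(X,S)$ with exactly $m$ ergodic measures $\mu^1, \ldots, \mu^m$, such that $(X,\mu^i,S)$ is isomorphic to $(Y_i,\nu_i,T_i)$ for each $i$ and
\[
r \le \rank(X,S) \le r+2.
\]
\end{theorem}

\begin{proof}
Put $\epsilon_n = 2^{-n-1}$ and fix a generating sequence $(\xi_n^i)_{n \ge 0}$ on each $Y_i$.
We construct an admissible sequence $\btau$ and codings $\phi_n^i : Y_i \to \Sigma_n$, with measure vectors $v_n^i$.
For $n \ge 1$, the alphabet $\cA_n$ will contain two \emph{spacer letters} $b_0$, $b_1$ with
\begin{equation}\label{eq:consecutive}
h_n(b_1) = h_n(b_0) + 1.
\end{equation}
The codings $\phi_0^i$ are constant.

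Suppose that level $n$ is constructed.
Choose positive vectors $x^i$ with $h_n x^i = 1$ and $x^i > (1-\epsilon_n)v_n^i$.
If $n = 0$, put $a_\ast = 0$, $\tau_0(b_0) = 00$ and $\tau_0(b_1) = 000$.
If $n \ge 1$, put $a_\ast = b_0$, take a word $w$ with $[w] = \lfloor Nx^1 \rfloor$ for a large $N$, and set
\[
\tau_n(b) = a_\ast\, w\, b\, a_\ast, \quad b \in \{b_0,b_1\}.
\]
This rule has the form used in \cite{AD22}, and it preserves \eqref{eq:consecutive}.
For large $N$, both words contain every letter and satisfy, with $i = 1$,
\begin{equation}\label{eq:frequencies}
[\tau_n(a)] \ge (1-\epsilon_n)\, h_{n+1}(a)\, v_n^i.
\end{equation}

For each $i$, apply Lemma~\ref{l:copy} to $\phi_n^i$ and $\xi_n^i$, with $\cB = \{b_0,b_1\}$ weighted by $h_{n+1}$, with $F$ the identity, $x = x^i$ and $\epsilon = \eta = \epsilon_n$.
Here $g = g' = 1$.
We obtain an alphabet $\cC_{n+1}^i$, words $\tau_n(c)$ and a coding $\phi_{n+1}^i$.
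Put
\[
\cA_{n+1} = \{b_0,b_1\} \sqcup \cC_{n+1}^1 \sqcup \cdots \sqcup \cC_{n+1}^m,
\]
and regard each $\phi_{n+1}^i$ as a coding by $\cA_{n+1}$.
Inequality \eqref{eq:frequencies} also holds for $a \in \cC_{n+1}^i$, by property (1).
This completes the induction.

The sequence $\btau$ is admissible and its alphabets have at most $r+2$ letters.
By properties (4) and (5), Lemma~\ref{l:limit} gives invariant measures $\mu^i$ such that $(V_{\btau},\mu^i,S)$ is isomorphic to $(Y_i,\nu_i,T_i)$.
In particular, they are ergodic.
They are distinct, because by (3) the towers in $\cC_n^i$ cover a set whose $\mu^i$-measure tends to one.

\begin{claim}
Every invariant measure $\lambda$ is a convex combination of $\mu^1, \ldots, \mu^m$.
\end{claim}

Each letter $a \in \cA_{n+1}$ satisfies \eqref{eq:frequencies} for some $i$.
Multiply these inequalities by $\lambda_{n+1}(a)$ and add them.
We get
\[
\lambda_n \ge (1-\epsilon_n) \sum_i p_{n,i}\, v_n^i
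\]
for a probability vector $(p_{n,i})_i$.
Apply $P_{k,n}$, and let $n \to \infty$ along a subsequence on which $p_{n,i} \to p_i$ for each $i$.
By Lemma~\ref{l:limit}, $\lambda_k \ge \sum_i p_i \mu_k^i$ for every $k$.
Both sides give $1$ when multiplied by $h_k$, so they are equal.
The claim follows.

By \eqref{eq:consecutive} and \ref{f:eig}, $V_{\btau}$ has no rational continuous eigenvalue other than $1$.
So it is not an odometer, and it is conjugate to a subshift by \ref{f:DM}.
The lower bound on its topological rank is Corollary~\ref{c:lower}.
\end{proof}

Taking $m = 1$ and using Corollary~\ref{c:lower}, we obtain the following.

\begin{corollary}\label{c:JK}
An ergodic system has finite rank if and only if it is isomorphic to a strictly ergodic subshift of finite topological rank.
If its rank is $r$, the least topological rank of such a model is $r$, $r+1$ or $r+2$.
\end{corollary}

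\section{Realization in a strong orbit equivalence class}\label{s:soe}

We now use the towers of a given minimal Cantor system as spacer letters.
To preserve the dimension group, each long word must contain the same letters, with the same multiplicities, as some concatenation of images of spacer letters.
This is the purpose of the matrix $F$ in Lemma~\ref{l:copy}.
The condition on eigenvalues below is the one found by Ormes \cite{Orm97} in the absence of rank constraints.

\begin{theorem}\label{t:soe}
Let $(X,S)$ be a minimal Cantor system of finite topological rank $d$, with exactly $m$ ergodic measures.
Let $(Y_i,\nu_i,T_i)$, $1 \le i \le m$, be ergodic systems of finite ranks $r_i$.
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every rational continuous eigenvalue of $(X,S)$ is an eigenvalue of every $T_i$.
\item There is a minimal Cantor system, strongly orbit equivalent to $(X,S)$ and of topological rank at most $d + r_1 + \cdots + r_m$, whose $m$ ergodic measures define systems isomorphic to $T_1, \ldots, T_m$ respectively.
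\end{enumerate}
\end{theorem}

\begin{proof}
Rational continuous eigenvalues are invariants of strong orbit equivalence, so (b) implies (a).

Assume (a).
We may take $X = V_{\bsigma}$, where $\bsigma$ is admissible, with alphabets $\cB_k$ of size at most $d$, heights $H_k$ and matrix products $Q_{k,l}$.
Let $\mu^1, \ldots, \mu^m$ be its ergodic measures and put $g_k = \gcd H_k$, so that $g_k$ divides $g_{k+1}$.
By (a) and \ref{f:eig}, there are observables $\theta_k^i : Y_i \to \ZZ/g_k\ZZ$ with $\theta_k^i \circ T_i = \theta_k^i + 1$.
They are unique up to additive constants, so we can arrange that $\theta_{k+1}^i \equiv \theta_k^i \pmod{g_k}$.
Fix generating sequences $(\xi_n^i)_{n \ge 0}$ and put $\epsilon_n = 2^{-n-3}$.

We construct an admissible sequence $\btau$, integers $k_n$, matrices $E_n$ and $F_n$ as in Lemma~\ref{l:intertwine}, and codings $\phi_n^i : Y_i \to \Sigma_n$ with measure vectors $v_n^i$.
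At level $n$ we require the following.
\begin{enumerate}[label=(I\arabic*)]
\item $\cA_n = \cB_{k_n} \sqcup \cC_n$ with $|\cC_n| \le r_1 + \cdots + r_m$, the columns of $E_n$ indexed by $\cB_{k_n}$ form the identity matrix, and $h_n = H_{k_n}E_n$.
\item $\theta_{k_n}^i = 0$ on the base of $\phi_n^i$.
\item $(1-\epsilon_n)E_n v_n^i \le \mu_{k_n}^i$.
\end{enumerate}
We start with $k_0 = 0$, $\cC_0 = \emptyset$, $E_0 = (1)$ and constant codings.
Suppose that level $n$ is constructed, and write $k$, $E$, $v^i$, $\epsilon$ for $k_n$, $E_n$, $v_n^i$, $\epsilon_n$.

\begin{claim}
For large $l$ there is a positive integer matrix $F$, indexed by $\cA_n \times \cB_l$, such that $EF = Q_{k,l}$, $F(a,b) \ge 2$ for $a \in \cB_k$, and
\begin{equation}\label{eq:F}
F\mu_l^i \ge (1-4\epsilon)v^i, \quad 1 \le i \le m.
\end{equation}
\end{claim}

By Lemma~\ref{l:typical}, for large $l$ there are disjoint sets $\cD^i \subseteq \cB_l$ with
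\[
\sum_{b \in \cD^i} H_l(b)\mu_l^i(b) \ge 1-\epsilon
\quad \text{and} \quad
Q_{k,l}(\cdot,b) \ge (1-\epsilon)H_l(b)\mu_k^i, \quad b \in \cD^i.
\]
For $c \in \cC_n$ put
\[
F(c,b) = 1 + \lfloor (1-3\epsilon)H_l(b)v^i(c) \rfloor \quad \text{if } b \in \cD^i,
\]
and $F(c,b) = 1$ if $b$ lies in no $\cD^i$.
For $a \in \cB_k$ put
\[
F(a,b) = Q_{k,l}(a,b) - \sum_{c \in \cC_n} E(a,c)F(c,b).
\]
Then $EF = Q_{k,l}$.
If $b$ lies in no $\cD^i$, then $F(a,b) \ge 2$ for large $l$, since the entries of $Q_{k,l}$ tend to infinity.
If $b \in \cD^i$, then (I3) gives
\[
Q_{k,l}(\cdot,b) \ge \epsilon H_l(b)\mu_k^i + (1-3\epsilon)H_l(b)Ev^i,
\]
and hence
\[
F(a,b) \ge (1-3\epsilon)H_l(b)v^i(a) + \Big( \epsilon H_l(b)\mu_k^i(a) - \sum_{c \in \cC_n} E(a,c) \Big).
\]
The bracket is at least $2$ for large $l$.
Thus $F$ is positive, and $F(\cdot,b) \ge (1-3\epsilon)H_l(b)v^i$ for $b \in \cD^i$.
Multiplying by $\mu_l^i(b)$ and summing over $\cD^i$ gives \eqref{eq:F}, which proves the claim.

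\medskip

Put $k_{n+1} = l$ and $F_n = F$, and note that $h_nF = H_kEF = H_l$.
Fix $a_\ast \in \cB_k$.
For $b \in \cB_l$, let $\tau_n(b)$ be any word that starts and ends with $a_\ast$ and satisfies $[\tau_n(b)] = F(\cdot,b)$.

For each $i$, apply Lemma~\ref{l:copy} to $\phi_n^i$ and $\xi_n^i$, with the weighted alphabet $(\cB_l,H_l)$, with $\theta = \theta_l^i$, the matrix $F$ and $x = \mu_l^i$, with $5\epsilon$ in place of $\epsilon$, and with $\eta = \epsilon_{n+1}\min_b \mu_l^i(b)$.
Hypothesis (i) follows from (I2), as $\gcd h_n = g_k$ by (I1).
Hypothesis (ii) follows from \eqref{eq:F}, as $F\mu_l^i$ is positive.

Let $\cC_{n+1}$ be the disjoint union of the $m$ alphabets obtained.
The lemma defines $\tau_n$ on $\cC_{n+1}$ and the codings $\phi_{n+1}^i$.
Let $E_{n+1}$ consist of the identity matrix on $\cB_l$ followed by the columns $z_c$, $c \in \cC_{n+1}$.
Then $M_n = F_nE_{n+1}$, and (I1) and (I2) hold at level $n+1$.
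Property (3) gives
\[
E_{n+1}v_{n+1}^i \le (1+\epsilon_{n+1})\mu_l^i,
\]
which implies (I3).
This completes the induction.

By Lemma~\ref{l:intertwine}, $V_{\btau}$ is strongly orbit equivalent to $X$, and its ergodic measures are $\widetilde\mu^1, \ldots, \widetilde\mu^m$.
By Lemma~\ref{l:limit}, it carries measures $\lambda^i$ defining systems isomorphic to $T_i$.
Inequality \eqref{eq:F} reads $(1-4\epsilon_n)v_n^i \le \widetilde\mu_n^i$.
Hence
\[
\lambda_k^i = \lim_{n \to \infty} P_{k,n}v_n^i \le \widetilde\mu_k^i, \quad k \ge 0,
\]
and so $\lambda^i = \widetilde\mu^i$.
The bound on the topological rank is given by (I1).
\end{proof}

Mixing rank one systems exist \cite{Orn72}, they have no eigenvalue other than $1$, and $m \le d$.
We deduce the following.

\begin{corollary}
Let $(X,S)$ be a minimal Cantor system of finite topological rank $d$.
If it has no rational continuous eigenvalue other than $1$, then it is strongly orbit equivalent to a system of topological rank at most $2d$ all of whose ergodic measures are mixing.
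Otherwise, no system in its strong orbit equivalence class has a mixing measure.
\end{corollary}

\section{Computation of the least topological rank for powers of the staircase}\label{s:sharp}

In this section we show that the value $r+2$ in Corollary~\ref{c:JK} is attained for every $r$.
If a model had a single spacer letter, all gaps between its large towers would be multiples of one large integer.
We show that the return times of the staircase are incompatible with this.

\subsection{The staircase transformation}

The staircase $(Y,\nu,T)$ is the rank one system built as follows.
Its $n$th tower has base $U_n$ and height $\ell_n$, with $\ell_1 = 1$.
This tower is cut into $n$ subtowers of equal width, with bases $U_{n,0}, \ldots, U_{n,n-1}$.
One puts $i$ spacers above the subtower of index $i$, and stacks the subtowers in order to get tower $n+1$.
The total measure is finite, and we normalize it.
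Adams \cite{Ada98} proved that $T$ is mixing.

The first return time to $U_n$ is $\ell_n + i$ on $U_{n,i}$ for $i < n-1$, and it is at least $\ell_n + n - 1$ on $U_{n,n-1}$.
This has two consequences.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s:one} The points of $U_n$ with a given first return time form a set of measure at most $\nu(U_{n+1}) \le 1/\ell_{n+1}$.
\item\label{s:two} For $j, q \ge 1$, the points of $U_n$ whose $j$th return time lies in a given class modulo $q$ form a set of measure at most $\big(j/q + (j+1)/n\big)\nu(U_n)$.
\end{enumerate}
For \ref{s:two}, note that the $j$th return time on $U_{n,i}$ is $j\ell_n + ji + j(j-1)/2$ when $i < n-j$.
It lies in a given class for at most $nj/q + 1$ of these indices $i$.

Let $\zeta_n(y)$ be the number of the floor of tower $n$ that contains $y$, with $\zeta_n(y) = \ast$ outside this tower.
The sequence $(\zeta_n)$ is generating, and
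\begin{equation}\label{eq:separation}
\lim_{n \to \infty}\ \sup_{t \neq 0}\ \nu(\zeta_n = \zeta_n \circ T^t) = 0.
\end{equation}
Indeed, for each $t \neq 0$ this measure decreases to zero with $n$, by aperiodicity.
For fixed $n$, mixing shows that it tends to $\sum_e \nu(\zeta_n = e)^2$ as $|t| \to \infty$, and this sum tends to zero with $n$.
So one value of $n$ handles all but finitely many $t$, and a larger value handles the rest.

\subsection{Towers that approximate a power of the staircase}

Fix $r \ge 1$.
Consider a sequence of towers for $T^r$, with bases $B_k$ and heights $H_k \to \infty$, such that $H_k\nu(B_k) \ge c_0$ for some $c_0 > 0$.
Put $L_k = rH_k$, and let $\PP_k$ be the normalized product measure on pairs $(y,j) \in B_k \times \{0, \ldots, L_k-1\}$.
A point of $Y$ lies in at most $r$ of the sets $T^jB_k$, $0 \le j < L_k$.
Therefore
\begin{equation}\label{eq:domination}
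\PP_k(T^jy \in A) \le \nu(A)/c_0
\end{equation}
for every measurable set $A$.
We call the sequence \emph{approximating} if for every observable $\xi$ there are words $w_k$ of length $L_k$ with $\PP_k(\xi(T^jy) \neq w_k(j)) \to 0$.

In the next three lemmas we fix an approximating sequence.
The first two compare a name with its shifts, as in \cite{Orn72, Kin86}.
The first is the estimate behind King's formula for the rank of the powers of a mixing transformation \cite{Kin86}.

\begin{lemma}\label{l:king}
We have $\limsup_k H_k\nu(B_k) \le 1/r$.
\end{lemma}

\begin{proof}
Let $0 < \delta < 1$.
By \eqref{eq:separation}, there is an observable $\xi$ with $\nu(\xi = \xi \circ T^t) < c_0\delta/2$ for all $t \neq 0$.
Choose sets $B'_k \subseteq B_k$, of relative measure tending to one, on which $(\xi(T^jy))_{j < L_k}$ differs from $w_k$ in $o(L_k)$ places, uniformly in $y$.

Suppose that $B'_k$ meets $T^{-t}B'_k$ for some $0 < t \le (1-\delta)L_k$.
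Then $w_k(j) = w_k(j+t)$ for all but $o(L_k)$ indices $j < L_k - t$.
Hence
\[
\PP_k\big(\xi(T^jy) = \xi(T^{j+t}y)\big) \ge \delta - o(1),
\]
which contradicts \eqref{eq:domination} for large $k$.
So the sets $T^jB'_k$, $0 \le j \le (1-\delta)L_k$, are disjoint, and $(1-\delta)rH_k\nu(B'_k) \le 1$.
\end{proof}

\begin{lemma}\label{l:align}
Let $n_k \to \infty$ be such that $\ell_{n_k} \le CL_k$ for some constant $C$.
There are $\delta_k \to 0$ with the following property.
For all but $\delta_kL_k$ integers $j \in [0,L_k)$, there is an integer $t \in (j - \ell_{n_k}, j]$ such that
\[
\nu(B_k \setminus T^{-t}U_{n_k}) \le \delta_k\nu(B_k).
\]
\end{lemma}

\begin{proof}
Let $\gamma > 0$.
By \eqref{eq:separation}, we can fix $N$ such that $\xi = \zeta_N$ satisfies $\nu(\xi = \xi \circ T^t) < \gamma$ for all $t \neq 0$.
Write $n = n_k$, with $k$ so large that $n \ge N$ and $\ell_n\nu(U_n) \ge 1/2$.
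Then $\xi$ takes a constant value $w(i)$ on the $i$th floor of tower $n$.
For $t \neq 0$, the number of $i$ with $0 \le i, i+t < \ell_n$ and $w(i) = w(i+t)$ is at most $\gamma/\nu(U_n) \le 2\gamma\ell_n$.

Let $y, y' \in Y$.
The times $j \in [0,L_k)$ at which both $T^jy$ and $T^jy'$ are in tower $n$ split into at most $2L_k/\ell_n + 4$ intervals, during each of which both points climb the tower without leaving it.
On such an interval the difference of the two floor numbers is constant.
So there are at most
\[
(2L_k/\ell_n + 4)\, 2\gamma\ell_n \le (4+8C)\gamma L_k
\]
times at which the two points are on different floors of tower $n$ and have the same value of $\xi$.

Now choose $y, y' \in B_k$ and $j \in [0,L_k)$ independently at random.
With probability tending to one, $\xi(T^jy) = \xi(T^jy')$ and, by \eqref{eq:domination}, both points are in tower $n$.
Since $\gamma$ is arbitrary, the probability that $\zeta_n(T^jy) = \zeta_n(T^jy') \neq \ast$ tends to one.
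Hence, for all but $o(L_k)$ values of $j$, there is a floor number $i$ such that $\zeta_n(T^jy) = i$ for a proportion $1-o(1)$ of the points $y \in B_k$.
Take $t = j - i$.
\end{proof}

\begin{lemma}\label{l:base}
There are integers $n_k \to \infty$ and $t_k$ such that, for large $k$,
\[
\nu(B_k) \ge \frac{c_0}{2\ell_{n_k}}
\quad \text{and} \quad
\nu(B_k \setminus T^{-t_k}U_{n_k}) = o(\nu(B_k)).
\]
\end{lemma}

\begin{proof}
Define $n = n_k$ by $2\ell_{n-1} \le L_k < 2\ell_n$.
The first assertion follows from $\nu(B_k) \ge c_0/L_k$.

Apply Lemma~\ref{l:align} to the sequence $n_k - 1$.
For large $k$, its conclusion holds for two integers of the form $j$ and $j + \ell_{n-1}$.
We get $t < t' < t + 2\ell_{n-1}$ such that $T^ty$ and $T^{t'}y$ lie in $U_{n-1}$ for at least half of the points $y \in B_k$.
Visits to $U_{n-1}$ are at least $\ell_{n-1}$ apart, so $t'-t$ is the first return time of $T^ty$.
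By \ref{s:one}, $\nu(B_k)/2 \le 1/\ell_n$, and thus $\ell_n \le 2L_k/c_0$.
Lemma~\ref{l:align} now applies to the sequence $n_k$ and gives the second assertion.
\end{proof}

\subsection{Two spacer letters are necessary}

\begin{theorem}\label{t:sharp}
Let $T$ be the staircase transformation and $r \ge 1$.
Every minimal Cantor system with an invariant measure isomorphic to $(Y,\nu,T^r)$ has topological rank at least $r+2$.
The mixing system $(Y,\nu,T^r)$ has rank $r$, and it has a strictly ergodic model of topological rank exactly $r+2$.
\end{theorem}

\begin{proof}
Suppose that such a minimal Cantor system has finite topological rank $d$.
Transfer its towers to $Y$ and pass to a subsequence of levels.
We get an alphabet $\cB$ of at most $d$ letters and a generating sequence of partitions of $Y$ into towers for $T^r$, with bases $B_k(a)$ and heights $H_k(a) \to \infty$, such that $H_k(a)\nu(B_k(a))$ converges for each $a \in \cB$.
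Let $\cB_+$ be the set of letters with a positive limit.

For $a \in \cB_+$, the towers indexed by $a$ form an approximating sequence.
To see this, approximate the observable $(\xi, \xi \circ T, \ldots, \xi \circ T^{r-1})$ by one that is constant on floors.
The limits of the tower measures add up to one, so Lemma~\ref{l:king} gives $|\cB_+| \ge r$.

\begin{claim}
At least two letters lie outside $\cB_+$.
\end{claim}

Suppose not.
Let $q_k$ be the height of the letter outside $\cB_+$, or $q_k = k$ if there is none.
In both cases $q_k \to \infty$.
Let $G = \bigcup_{a \in \cB_+} B_k(a)$, and let $R$ be the map induced by $T^r$ on $G$.
On $B_k(a)$, the return time of $T^r$ to $G$ is congruent to $H_k(a)$ modulo $q_k$.

By Kac's lemma and Markov's inequality, the $d$th return time to $G$ is at most $2d/\nu(G)$ on at least half of $G$.
Split this half according to the bases that contain $y, Ry, \ldots, R^dy$.
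One part $G'$ has measure at least $\nu(G)/(2d^{d+1})$.
Its itinerary contains some letter $a$ at two positions $i < i'$.
Put $B' = R^iG' \subseteq B_k(a)$.
For $y \in B'$ we have
\[
R^{i'-i}y = T^{u(y)}y \in B_k(a), \qquad 0 < u(y) \le 2dr/\nu(G),
\]
and the class of $u(y)$ modulo $q_k$ does not depend on $y$.

Pass to a subsequence on which $a$ is fixed, and let $n = n_k$ and $t = t_k$ be given by Lemma~\ref{l:base} for this letter.
Since $\nu(G) \ge \nu(B_k(a)) \ge c_0/(2\ell_n)$, we have $u(y) \le J\ell_n$ for an integer $J$ independent of $k$.
As $R$ preserves measure, we can remove from $B'$ a set of measure $o(\nu(B_k(a)))$ so that both $T^ty$ and $T^{u(y)}T^ty$ lie in $U_n$.
Then $u(y)$ is the $j$th return time of $T^ty$ to $U_n$ for some $1 \le j \le J$.
The remaining points form a set of measure at least $c_1/\ell_n \ge c_1\nu(U_n)$, with $c_1 > 0$ independent of $k$.
By \ref{s:two},
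\[
c_1 \le \sum_{j=1}^J \Big( \frac{j}{q_k} + \frac{j+1}{n_k} \Big).
\]
The right side tends to zero, and this contradiction proves the claim.

\medskip

Thus $d \ge r+2$.
A tower for $T$ splits into at most $r$ towers for $T^r$, so $T^r$ has rank at most $r$.
By Theorem~\ref{t:model} and the bound just proved, its rank is exactly $r$, and the model given by that theorem has topological rank $r+2$.
\end{proof}

\begin{example}
A Sturmian subshift is uniquely ergodic, has topological rank two, and has no rational eigenvalue other than $1$.
By Theorem~\ref{t:soe}, its strong orbit equivalence class contains a model of topological rank at most $r+2$ of every ergodic system of rank $r$.
For the $r$th power of the staircase, this model is mixing and has topological rank exactly $r+2$.
\end{example}

\section{Mixing in topological rank two}\label{s:mixing}

By Theorem~\ref{t:sharp}, the staircase cannot be realized with two towers.
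We now build a mixing system that can, using one long letter $a$ and a single spacer letter $b$.
As in Ornstein's construction \cite{Orn72}, the spacers are chosen at random.
Each level carries a mixing renewal process, and we arrange that the correlations of these processes converge uniformly in time.

\subsection{Renewal processes}

Call a triple $(\alpha,\beta,q)$ of positive integers \emph{suitable} if
\[
\gcd(\alpha,\beta) = 1, \quad q \ge 2 \quad \text{and} \quad q\beta \le \alpha.
\]
Give the letters $a$ and $b$ the heights $\alpha$ and $\beta$, and let $\Sigma$ be the set of floors.
Consider the Markov chain on the pairs $(s,j)$ with $1 \le s \le q$ and $0 \le j < \alpha + s\beta$.
It increases $j$ by one when possible, and otherwise jumps to $(s',0)$ with $s'$ uniform.
It is irreducible, and it is aperiodic because $\alpha+\beta$ and $\alpha+2\beta$ are coprime.

Run the chain in its stationary regime.
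When it is in state $(s,j)$ at time $t$, let $Z_t \in \Sigma$ be the $j$th term of the floor sequence of $ab^s$.
We call $(Z_t)_{t \in \ZZ}$ the \emph{process} of the triple.
For $f, g : \Sigma \to \{0,1\}$, its correlations satisfy
\begin{equation}\label{eq:markov}
C_{f,g}(t) := \EE\, f(Z_0)g(Z_t) \longrightarrow \kappa_{f,g} := \EE f(Z_0)\, \EE g(Z_0)
\quad \text{as } |t| \to \infty.
\end{equation}

\begin{lemma}\label{l:word}
Let $(\alpha,\beta,q)$ be suitable and $\epsilon > 0$.
There are words $w \in \{a,b\}^\ast$, of arbitrarily large height $\alpha'$, such that:
\begin{enumerate}[label=(\alph*)]
\item $w$ starts and ends with $a$, contains $b$, and does not contain $b^{q+1}$;
\item $\alpha'$ is coprime to $2\alpha+\beta$;
\item the floor sequence $(z_j)$ of $w$ satisfies, for all $f, g : \Sigma \to \{0,1\}$ and $|u| < \alpha'$,
\[
\Big| \frac{1}{\alpha'} \sum_{j \,:\, 0 \le j,\, j+u < \alpha'} f(z_j)g(z_{j+u}) - \Big(1 - \frac{|u|}{\alpha'}\Big)C_{f,g}(u) \Big| \le \epsilon.
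\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coupling proof of concentration; see \cite{CCKR07}.
For $|u| < N$, let $\Phi$ be the sum of $f(Z_j)g(Z_{j+u})$ over the $j$ with $0 \le j, j+u < N$.
Its mean is $(N-|u|)C_{f,g}(u)$, and changing the state at one time changes it by at most $2$.
Two copies of the chain, started at any two states, can be coupled so that the expected number of times at which they differ is at most a constant $D$.
So the martingale obtained by conditioning $\Phi$ on the successive states has increments bounded by $2D$.
Azuma's inequality gives
\[
\PP\big(|\Phi - \EE\Phi| > \epsilon N/2\big) \le 2\exp\big(-\epsilon^2N/(32D^2)\big).
\]
There are $O(N)$ triples $(f,g,u)$.
Hence, for large $N$, some sample $Z_0, \ldots, Z_{N-1}$ has $|\Phi - \EE\Phi| \le \epsilon N/2$ for all of them.

Remove a bounded number of terms at both ends, to get the floor sequence of a word that starts and ends with $a$.
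Since $\alpha$ is coprime to $2\alpha+\beta$, we can then append fewer than $2\alpha+\beta$ copies of $a$ so that the height is congruent to $1$ modulo $2\alpha+\beta$.
These changes affect a number of terms that is bounded independently of $N$.
So (a), (b) and (c) hold for large $N$.
\end{proof}

\subsection{Passing from one level to the next}

\begin{lemma}\label{l:step}
Let $(\alpha,\beta,q)$ be suitable and $0 < \epsilon < 1$.
There are a word $w$ satisfying (a) of Lemma~\ref{l:word} and a suitable triple $(\alpha',\beta',q')$, where $\alpha'$ and $\beta'$ are the heights of
\[
\tau(a) = w \quad \text{and} \quad \tau(b) = aba,
\]
with the following property.
If $Z'$ is the process of $(\alpha',\beta',q')$ and $\pi$ is the projection of floors defined by $\tau$, then
\[
\big| \EE\, f(\pi Z'_0)\, g(\pi Z'_t) - C_{f,g}(t) \big| \le 9\epsilon
\]
for all $t \in \ZZ$ and all $f, g : \Sigma \to \{0,1\}$.
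\end{lemma}

\begin{proof}
Note that $\beta' = 2\alpha+\beta$ does not depend on $w$.
By \eqref{eq:markov}, there is an integer $V \ge 1$ such that $|C_{f,g}(u) - \kappa_{f,g}| \le \epsilon$ for $|u| \ge V$ and all $f,g$.
Choose $q' \ge 2V/\epsilon$, and then choose $w$ by Lemma~\ref{l:word} with $\alpha' \ge q'\beta'/\epsilon$.
The new triple is suitable and $V/\alpha' \le \epsilon$.
The probability $p$ that $Z'_0$ is a floor of $a$ is at least $1-\epsilon$.
For $v \in \ZZ$ put
\[
R(v) = \PP\big(Z'_v = (a,0) \mid Z'_0 = (a,0)\big).
\]

\begin{claim}
The sum of $R$ over any $\alpha'$ consecutive integers is at most $1$, and $R(v) \le 1/q'$ for $v \neq 0$.
\end{claim}

The first assertion holds because visits to $(a,0)$ are at least $\alpha'$ apart.
For $v > 0$, the renewal equation expresses $q'R(v)$ as the sum of $R(v - \alpha' - s\beta')$ over those $1 \le s \le q'$ for which the argument is nonnegative.
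These arguments lie among $\alpha'$ consecutive integers, so $q'R(v) \le 1$.
By stationarity $R(-v) = R(v)$, and the claim follows.

\medskip

Fix $f$, $g$ and $t$, and omit the subscripts $f,g$.
Write $C'(t) = \EE\, f(\pi Z'_0)g(\pi Z'_t)$ and $\Lambda(u) = \max(0, 1 - |u|/\alpha')$.
For $0 \le j, j+u < \alpha'$ we have
\[
\PP\big(Z'_0 = (a,j),\ Z'_t = (a,j+u)\big) = \frac{p}{\alpha'}R(t-u).
\]
The total probability of these events is $p\sum_u \Lambda(u)R(t-u)$, and it is at least $1-2\epsilon$.
Integrate $f(\pi Z'_0)g(\pi Z'_t) - \kappa$, whose modulus is at most one, over these events and over their complement.
Using (c) of Lemma~\ref{l:word} and $\sum_{|u|<\alpha'} R(t-u) \le 2$, we get
\[
\Big| C'(t) - \kappa - p\sum_u \Lambda(u)\,(C(u) - \kappa)\,R(t-u) \Big| \le 4\epsilon.
\]
The terms with $u \neq t$ and $|u| < V$ contribute at most $2V/q' \le \epsilon$.
Those with $u \neq t$ and $|u| \ge V$ contribute at most $2\epsilon$.
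The term $u = t$ differs from $C(t) - \kappa$ by $(1 - p\Lambda(t))\,|C(t) - \kappa|$.
This is at most $2\epsilon$, since the first factor is at most $2\epsilon$ when $|t| < V$, and the second is at most $\epsilon$ otherwise.
Altogether $|C'(t) - C(t)| \le 9\epsilon$.
\end{proof}

\subsection{A mixing subshift with two towers}

\begin{theorem}\label{t:mixing}
There is a strictly ergodic subshift of topological rank two whose invariant measure is mixing.
\end{theorem}

\begin{proof}
Put $\cA_n = \{a,b\}$ for $n \ge 1$, $\tau_0(a) = 0^5$ and $\tau_0(b) = 0^2$.
Start from the suitable triple $(\alpha_1,\beta_1,q_1) = (5,2,2)$ and apply Lemma~\ref{l:step} repeatedly, with $\epsilon = 2^{-n}$ at step $n$.
We get an admissible sequence $\btau$ and suitable triples $(\alpha_n,\beta_n,q_n)$ with $h_n = (\alpha_n,\beta_n)$.
Let $Z^n$ be the corresponding processes.

Taking $g = 1$ in Lemma~\ref{l:step}, we see that for each $k$ the law of $\pi_{k,n}Z_0^n$ converges as $n \to \infty$.
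The limits are consistent and give equal mass to the floors of each tower.
So they define an invariant measure $\mu$ on $V_{\btau}$.
Moreover, the law of $x_n$ under $\mu$ is within $9 \cdot 2^{1-n}$ of the law of $Z_0^n$ in total variation.

\begin{claim}
The measure $\mu$ is mixing.
\end{claim}

Let $f, g : \Sigma_k \to \{0,1\}$, and for $n > k$ put
\[
C_n(t) = \EE\, f(\pi_{k,n}Z_0^n)\, g(\pi_{k,n}Z_t^n).
\]
By Lemma~\ref{l:step}, the sequence $(C_n)$ converges uniformly on $\ZZ$.
Fix $t \ge 0$.
The floor of level $n$ at time $t$ is obtained by climbing $t$ floors from the one at time $0$, unless the latter is among the top $t$ floors of its tower.
This exception has probability at most $t/\beta_n$, both for $Z^n$ and for $\mu$.
Hence
\[
\lim_{n \to \infty} C_n(t) = \int f(x_k)\, g((S^tx)_k)\, d\mu(x).
\]
Uniform convergence lets us exchange the limits in $n$ and $t$.
By \eqref{eq:markov}, the integral tends to $\int f(x_k)\,d\mu \int g(x_k)\,d\mu$ as $t \to \infty$.
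The floors generate the $\sigma$-algebra, so the claim follows.

\medskip

For $n \ge 1$, each run of $b$ in $\tau_n(a)$ or $\tau_n(b)$ has length at most $q_n$ and is preceded by $a$.
Since $q_n\beta_n \le \alpha_n$, every invariant measure gives mass at most $1/2$ to the tower $b$ of level $n$.
If there were two ergodic measures, then for large $n$ one of the two sets in Lemma~\ref{l:typical} would be $\{b\}$.
The corresponding measure would give this tower mass close to one.
So $(V_{\btau},S)$ is uniquely ergodic.

Being mixing, it is not an odometer.
By \ref{f:DM}, it is conjugate to a subshift and its topological rank is exactly two.
\end{proof}

\begin{remark}
The towers indexed by $a$ have measure tending to one, so this system has measurable rank one.
It is therefore mixing of all orders \cite{Kal84}.
It is also topologically mixing, since $\mu$ has full support.
\end{remark}

Among rank one systems, the least topological rank of a strictly ergodic Cantor model thus takes all three possible values: one for odometers, two for the system above, and three for the staircase.
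The bound $d+r$ given by Theorem~\ref{t:soe} for uniquely ergodic systems is optimal when $d = 2$.
We do not know whether it is optimal when $d \ge 3$.

\end{document}
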